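# The Possible Higher Form Symmetries of 5d SCFTs from M-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the discrete 1-form symmetry groups of the five-dimensional SCFTs engineered by M-theory on a canonical Calabi–Yau threefold singularity. The group is always $\mathbb Z_N$, or $\mathbb Z_2\times\mathbb Z_{2m}$ with $m$ odd, and all of these occur. The singularity need not be toric, isolated or conical, and it need not have a crepant resolution. We also prove that every nontrivial class of line defects is represented, up to sign, by the unit charge of a single Coulomb branch $U(1)$. Hence a theory of rank $r$ has a 1-form symmetry of order at most $2r+1$, which is sharp at every rank. The lowest rank with a non-cyclic 1-form symmetry is four.

## 1 Introduction

This paper determines which finite groups can be the 1-form symmetry of a 5d SCFT obtained by geometric engineering. M-theory on $\mathcal M_5\times\mathcal V$, with $\mathcal V$ a canonical Calabi–Yau threefold singularity, is expected to define such a theory [1]. Albertini, Del Zotto, García Etxebarria and Hosseini [2], and independently Morrison, Schäfer-Nameki and Willett [3], showed that its defect group [4] is read from the link $Y_5$ of the singularity. The part that acts on lines and surfaces is
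$$\mathsf Z^{(1)}_{M2}\oplus \mathsf Z^{(2)}_{M5},\qquad \mathsf Z=H_1(Y_5;\mathbb Z).\tag{1.1}$$
The M2 and M5 fluxes do not commute, and the electric global form has 1-form symmetry isomorphic to $\mathsf Z$. For toric $\mathcal V$, the prescription of [2] gives a cyclic group.

The group $\mathsf Z$ has since been computed for gauge theories and configurations of surfaces [5], for orbifolds of $\mathbb C^3$ [6,7], for orbifolds of the conifold [8], and for theories of rank two and three [9]. Its anomalies have also been studied [10,11]. These works take a geometry or a family of geometries as input. On the mathematical side, $\pi_1(Y_5)$ is finite [12] and has an abelian subgroup of bounded index and rank at most three [13]. Kollár [14] has constrained the torsion in the second homology of positive Sasakian 5-manifolds. To our knowledge, neither the list of possible groups $\mathsf Z$ nor a sharp bound in terms of the rank was known.

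### 1.1 Defect groups from free quotients: General strategy

Our only geometric assumptions are the following.

- $(\mathcal V,0)$ is the germ of a complex algebraic threefold at a canonical singular point.
- $\mathcal V$ is Gorenstein, so its canonical sheaf is generated by a 3-form $\Omega$.

If the singularity is not isolated, $Y_5$ is singular, and we use its ordinary homology and fundamental group. The rank $r$ is the number of crepant divisors with centre $0$. Our results are theorems about $\mathcal V$. Their physical reading uses the standard dictionary (1.1), and does not cover frozen fluxes or decoupled products of theories.

Covering spaces turn the problem into one about group actions. We call an action of a finite group on a Gorenstein canonical threefold germ $(X,x)$ **admissible** if it fixes $x$, is free on $X\setminus\{x\}$, and preserves $\Omega$. The group $\mathsf Z$ acts admissibly on the maximal abelian cover of $\mathcal V$.

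To classify abelian admissible actions, we degenerate $X$ to a cone and show that the action stays admissible. A congruence then forces the base of the cone to carry an invariant anticanonical curve. The unwanted groups are excluded by their action on that curve.

Several tools are borrowed. The degeneration is due to Xu and Li–Xu [15], and related degenerations appear in [9]. Congruences for Euler characteristics follow the ideas of [16,17]. Invariant anticanonical divisors are familiar from the study of abelian subgroups of Cremona groups [18]. The rank bound extends the age argument of Ito and Reid [19] from $\mathbb C^3$ to singular covers, using arc methods in the style of [20–22].

### 1.2 Summary of results and plan of the paper

**Result 1.** *For every $\mathcal V$ as above,*
$$\mathsf Z\cong\mathbb Z_N\quad(N\ge1)\qquad\text{or}\qquad \mathsf Z\cong\mathbb Z_2\times\mathbb Z_{2m}\quad(m\text{ odd}).\tag{1.2}$$
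*Each of these groups occurs for an isolated singularity.*

A small loop around a crepant divisor with centre $0$ defines a conjugacy class in $\pi_1(Y_5)$, which we call its **meridian**.

**Result 2.** *For every $g\ne1$ in $\pi_1(Y_5)$, either $g$ or $g^{-1}$ is conjugate to one of the $r$ meridians. Hence $\pi_1(Y_5)$ has at most $2r+1$ conjugacy classes. Moreover,*
$$|\mathsf Z|\le 2r+1,\qquad\text{and}\qquad |\mathsf Z|\le 2r-4\ \text{ if }\mathsf Z\text{ is not cyclic}.\tag{1.3}$$
*The first bound is attained at every rank, and the second at $r=4$.*

As a warm-up, section 2 realizes all the groups (1.2). Section 3 sets up the general case and reduces Result 1 to cones, which are treated in section 4. Section 5 proves Result 2. Section 6 gives consequences, and examples showing that the hypotheses are needed. Two technical lemmas are proved in the appendices.

## 2 Defect groups of free orbifolds of the conifold

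The examples in this section belong to the family studied in [8]. Write the conifold as the space of $2\times2$ matrices $M=uv^T$ of rank at most one. Its link $S^2\times S^3$ is simply connected. The group $SU(2)\times SU(2)$ acts by $M\mapsto g_1Mg_2^T$ and preserves $\Omega$.

Take finite subgroups $\Gamma_1,\Gamma_2\subset SU(2)$ of coprime orders. If $(g_1,g_2)\in\Gamma_1\times\Gamma_2$ fixes $uv^T\neq0$, then $g_1u=\lambda u$ and $g_2v=\lambda^{-1}v$. Coprimality forces $\lambda=1$, so $g_1=g_2=1$. The action is therefore admissible, and the quotient is an isolated singularity with
$$\mathsf Z=\Gamma_1^{\rm ab}\times\Gamma_2^{\rm ab}.\tag{2.1}$$

The choice $(\Gamma_1,\Gamma_2)=(\mathbb Z_N,1)$ gives $\mathbb Z_N$. The choice $(Q_8,\mathbb Z_m)$, with $Q_8$ the quaternion group and $m$ odd, gives $\mathbb Z_2\times\mathbb Z_{2m}$. This proves the existence part of Result 1.

When $\Gamma_2$ is trivial, these geometries engineer pure Yang–Mills theory of ADE type, and $\mathsf Z$ is the centre of the simply connected gauge group. In particular, $Q_8$ gives $\mathrm{Spin}(8)$, with $r=4$ and $\mathsf Z=\mathbb Z_2\times\mathbb Z_2$.

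## 3 Defect groups of general canonical singularities

### 3.1 Geometric input

We use the following known facts.

**(F1)** A Gorenstein singularity is canonical if and only if it is klt, and if and only if it is rational. The Gorenstein canonical property passes to finite covers that are étale in codimension one, and to quotients by finite groups preserving $\Omega$. Under these maps, the log discrepancy of a divisor upstairs equals its ramification index times the log discrepancy of its image [23, §§5.1–5.2].

**(F2)** Outside a finite set, a Gorenstein canonical threefold has only smooth or compound Du Val points, and these are hypersurface points. Each remaining point is the centre of a crepant divisor. Gorenstein terminal singularities are isolated hypersurface singularities [23, §5.3]. Given a finite group action, there is an equivariant projective crepant birational model with Gorenstein terminal singularities [23, §6.3; 24].

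**(F3)** The group $\pi_1(Y_5)$ is finite [12]. A resolution of a small contractible neighbourhood of $0$ is simply connected [25].

**(F4)** Let a finite group act on a klt threefold germ $(X,x)$. There is an invariant divisor over $x$, called a Kollár component, which is a rational surface. For its valuation $v$, the graded ring $\mathrm{gr}_v\mathcal O_X$ is finitely generated and has klt spectrum [15].

**(F5)** On a local complete intersection, a finite étale cover of the complement of a closed set of codimension at least three extends to a finite étale cover [26].

We also note that a nontrivial automorphism of finite order preserving $\Omega$ cannot fix a divisor pointwise. At a general point of that divisor it would act as a reflection, with determinant different from one.

By (F3), $\mathsf Z$ is finite. A finite cover of $Y_5$ extends, by normalization, to a germ $(X,x)\to(\mathcal V,0)$. This germ is algebraic after passing to an étale neighbourhood of $0$. By (F1), the deck group of a Galois cover acts admissibly on it, and so do all its subgroups. It therefore suffices to exclude admissible actions of the $p$-groups
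$$A=\mathbb Z_p\times\mathbb Z_p\ \ (p\text{ an odd prime}),\qquad A=\mathbb Z_2^3,\qquad A=\mathbb Z_2\times\mathbb Z_4.\tag{3.1}$$
Indeed, a finite abelian group with none of these subgroups has cyclic odd part, and its 2-part is cyclic or $\mathbb Z_2^2$. This is the list (1.2).

### 3.2 Coulomb branch interpretation

Suppose, in this subsection only, that $\mathcal V$ has a smooth crepant resolution with compact divisors $E_1,\dots,E_r$. Let $X_6$ be the preimage of a small closed neighbourhood of $0$. The fibres of $\partial X_6\to Y_5$ are points or trees of rational curves, so the two spaces have the same $H_1$.

We have $H_1(X_6)=0$ by (F3), and $H_2(X_6,\partial X_6)=H^4(X_6)=\mathbb Z^r$. The exact sequence of the pair gives
$$\mathsf Z=\mathbb Z^r\big/\big\langle (E_1\cdot C,\dots,E_r\cdot C):C\in H_2(X_6)\big\rangle,\tag{3.2}$$
as in [2,3]. This is the lattice of Wilson line charges modulo screening. The $i$-th basis vector is a disc transverse to $E_i$, and its boundary is the meridian of $E_i$. Result 2 thus says that every nonzero class in (3.2) is represented by plus or minus a single basis vector.

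### 3.3 Reduction to cones

By a cone we mean $\operatorname{Spec}R$, where $R=\bigoplus_{k\ge0}R_k$ is a finitely generated graded ring with $R_0=\mathbb C$.

**Lemma 1.** *If a finite group $A$ acts admissibly on some germ, then it acts admissibly on a Gorenstein canonical cone, commuting with the $\mathbb C^*$ action.*

*Proof.* Take $X$ affine, with $A$ acting freely away from $x$. Let $v$ be as in (F4), and put $\mathfrak a_k=\{f:v(f)\ge k\}$. Consider the flat family
$$\mathcal X=\operatorname{Spec}\bigoplus_{k\in\mathbb Z}\mathfrak a_k\,u^{-k}\longrightarrow\mathbb C_u .$$
It has commuting actions of $A$ and $\mathbb C^*$. Over $u\neq0$ it is $X\times\mathbb C^*$, and its central fibre is the klt cone $X_0=\operatorname{Spec}\mathrm{gr}_v\mathcal O_X$. All fibres are normal and Cohen–Macaulay, so $\mathcal X$ is too.

The divisor of $\Omega\wedge du$ is a multiple of the prime divisor $X_0=\operatorname{div}(u)$. Hence $u^j\Omega\wedge du$ generates the canonical sheaf of $\mathcal X$ for some $j$. By adjunction, the canonical sheaf of $X_0$ has an $A$-invariant homogeneous generator $\Omega_0$. So $X_0$ is Gorenstein and canonical.

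It remains to prove freeness. Suppose that $g\in A$ has prime order and fixes a point $y\in X_0$ other than the vertex. Then $g$ fixes the curve $\mathbb C^*y$ pointwise. It acts nontrivially on $X_0$, because the initial form of an eigenfunction has the same eigenvalue. Since $g$ preserves $\Omega_0$, its fixed locus in $X_0$ has dimension at most one.

Over $u\ne0$, the fixed locus is $\{x\}\times\mathbb C^*$. All functions in $\mathfrak a_ku^{-k}$ with $k>0$ vanish there, so its closure meets $X_0$ at most in the vertex. Near $y$, the quotient map
$$\mathcal X\to\mathcal X/\langle g\rangle\tag{3.3}$$
is therefore étale outside codimension three.

The threefold $X_0/\langle g\rangle$ is Gorenstein canonical by (F1). Moving $y$ along its orbit, we may assume by (F2) that this threefold has embedding dimension at most four at the image of $y$. It is the Cartier divisor $u=0$ in the fourfold $\mathcal X/\langle g\rangle$. That fourfold thus has embedding dimension at most five, and is a hypersurface there.

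By (F5) and the normality of $\mathcal X$, the map (3.3) is étale at $y$. This contradicts $gy=y$. ∎

## 4 Classification for cones

Suppose that one of the groups $A$ in (3.1) acts admissibly on a cone $X=\operatorname{Spec}R$, commuting with $\mathbb C^*$. We derive a contradiction. Write $X^*$ for the complement of the vertex, and rescale the grading so that $\mathbb C^*$ acts faithfully.

Let $a$ be the weight of $\Omega$. The singularity is canonical, so $\int\Omega\wedge\bar\Omega$ converges near the vertex. This forces $a\ge1$.

### 4.1 The base of the cone

Let $S=X^*/\mathbb C^*=\operatorname{Proj}R$. The stabilizer in $A$ of a point of $S$ acts freely, by translations, on the corresponding $\mathbb C^*$ orbit. Hence
$$\text{every stabilizer of }A\text{ on }S\text{ is cyclic}.\tag{4.1}$$
The same holds on the minimal resolution $\pi\colon\tilde S\to S$.

Let $\mathcal L_k$ be the sheaf on $S$ of functions of weight $k$ on $X^*$. It is coherent and torsion-free of rank one, and $\mathcal L_0=\mathcal O_S$. The map $X^*\to S$ is affine, so $H^i(X^*,\mathcal O)=\bigoplus_kH^i(S,\mathcal L_k)$. The ring $R$ is Cohen–Macaulay with canonical module $R\,\Omega$. Graded local duality therefore gives
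$$H^0(S,\mathcal L_k)=R_k,\qquad H^1(S,\mathcal L_k)=0,\qquad H^2(S,\mathcal L_k)=(R_{-k-a})^*.\tag{4.2}$$

Reductive quotients of rational singularities are rational [27], so $S$ has rational singularities. Taking $k=0$ in (4.2), we obtain
$$H^1(\tilde S,\mathcal O)=H^2(\tilde S,\mathcal O)=0.\tag{4.3}$$
By the holomorphic Lefschetz theorem, each element of $A$ has a fixed point on $\tilde S$.

For $p\ge5$, Haution's fixed point theorem [17] already contradicts (4.1). For $p=2,3$, actions satisfying (4.1) and (4.3) do exist. An example is $\mathbb Z_3^2$ acting on $\mathbb P^2$ by the clock and shift matrices. The argument below treats all primes together.

### 4.2 A function of weight one

The following lemma is proved in appendix A.

**Lemma 2.** *Let one of the groups (3.1) act on a projective variety with cyclic stabilizers. Then every equivariant coherent sheaf supported in dimension at most one has Euler characteristic divisible by $p$.*

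In particular, $A$ preserves no point and no smooth rational curve. The lemma is false for $\mathbb Z_2^2$, which acts on $\mathbb P^1$ with cyclic stabilizers. This is why the second family in (1.2) survives.

Since $A$ is abelian, $R$ is generated by homogeneous eigenfunctions of $A$. Their weights have greatest common divisor one, so some Laurent monomial $\tau$ in them has weight one.

Both $\mathcal L_k$ and $\tau^k\mathcal O_S$ are $A$-stable subsheaves of the constant sheaf $\tau^k\mathbb C(S)$. Their quotients by their intersection are supported in dimension at most one. Lemma 2 and (4.2) give
$$\dim R_k+\dim R_{-k-a}=\chi(\mathcal L_k)\equiv\chi(\mathcal O_S)=1\pmod p\qquad\text{for all }k\in\mathbb Z.\tag{4.4}$$
For $k=-1$ this says $R_{1-a}\neq0$, so $a=1$. For $k=1$ it says $R_1\ne0$.

Choose a nonzero eigenfunction $f\in R_1$, and let $A^+\subset A$ be the subgroup that fixes it. The quotient $A/A^+$ is cyclic and $A$ is not, so $A^+\neq1$.

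### 4.3 The anticanonical curve

Let $\xi$ be the vector field generating the $\mathbb C^*$ action. The form $\iota_\xi\Omega/f$ has weight zero and descends to a rational 2-form $\eta$ on $S$. An element of $A$ preserves $\eta$ exactly when it lies in $A^+$.

Let $U\subset S$ be the locus $f\ne0$. Because $f$ has weight one, the preimage of $U$ in $X$ is $\mathbb C^*\times U$, and there $\Omega=df\wedge\eta$. So $\eta$ has neither zeros nor poles on $U$.

The form $\iota_\xi\Omega$ is nowhere zero on the smooth locus of $X^*$. Hence $\eta$ has a pole along each component of the nonempty curve $S\setminus U$. Thus $\operatorname{div}\eta=-C_0$, with $C_0$ effective and supported on all of $S\setminus U$.

On a minimal resolution, $\pi^*K_S-K_{\tilde S}$ is effective. Therefore
$$\operatorname{div}(\pi^*\eta)=-C,\qquad C\ge\pi^*C_0 .$$
So $C$ is a nonzero invariant effective anticanonical divisor on $\tilde S$, and it contains $\pi^{-1}(S\setminus U)$.

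Suppose that a nontrivial $g\in A^+$ fixed a point of $U$. It would then fix the unique point of $X^*$ above it with $f=1$, contrary to freeness. Since $g$ has a fixed point on $\tilde S$, we conclude that
$$\text{every element of }A^+\text{ has a fixed point on }C.\tag{4.5}$$

**The shape of $C$.** By (4.3) and Serre duality, $H^0(K_{\tilde S})=H^1(K_{\tilde S})=0$. The sequence $0\to K_{\tilde S}\to\mathcal O_{\tilde S}\to\mathcal O_C\to0$ then shows that $C$ is connected.

Lemma 2 gives $\chi(\mathcal O_{C_{\rm red}})\ne1$, so $C_{\rm red}$ has positive arithmetic genus. By adjunction,
$$H^0(K_{\tilde S}+C_{\rm red})\cong H^0(\omega_{C_{\rm red}})\neq0.$$
But $K_{\tilde S}+C_{\rm red}\sim C_{\rm red}-C\le0$. Hence $C$ is reduced. Its dualizing sheaf is generated by $\operatorname{Res}\eta$.

For each component $\Sigma$ of $C$, adjunction gives
$$2p_a(\Sigma)-2+\Sigma\cdot(C-\Sigma)=0.$$
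So either $C$ is irreducible of arithmetic genus one, or every component is a smooth rational curve meeting the others with total multiplicity two.

A nodal curve, a cuspidal curve, two tangent curves and three concurrent curves each have exactly one singular point. That point would be fixed by $A$, contrary to (4.1). Two cases remain.

**$C$ is a smooth curve of genus one.** The automorphisms preserving $\operatorname{Res}\eta$ are the translations. So $A^+$ consists of the elements that act by translation, and by (4.5) it acts trivially on $C$. By (4.1), $A^+$ is cyclic.

The group $A$ has more than one subgroup of order $p$, so we can choose $h\notin A^+$ of order $p$. It is not a translation, and hence fixes a point of $C$. The stabilizer of that point contains $h$ and $A^+\ne1$, so it has two subgroups of order $p$. This contradicts (4.1).

**$C$ is a cycle of at least two smooth rational curves.** Up to scale, $\operatorname{Res}\eta$ has residues $+1$ and $-1$ at the two nodes of each component, according to an orientation of the cycle. So $A^+$ consists of the elements that act on the dual polygon by rotations.

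By (4.5), each element of $A^+$ preserves a node or a component, so its rotation is trivial. Thus $A$ acts on the polygon either trivially or through a single reflection. In both cases $A$ preserves a node or a component, contrary to Lemma 2.

No group in (3.1) therefore acts admissibly on a cone. Together with Lemma 1 and section 2, this proves Result 1. ∎

## 5 Line defects and the rank

Let $X\to\mathcal V$ be the cover with group $G=\pi_1(Y_5)$. Let $\hat X\to X$ be an equivariant crepant terminal model, as in (F2). Fix $g\in G$ of order $n>1$, and put $\zeta=e^{2\pi i/n}$ and $s=t^n$.

A **$g$-twisted family of order $k$** is a holomorphic map $\psi(w,t)$ to $\hat X$, defined for $w$ in a ball in $\mathbb C^3$ and $t$ in a disc, such that
$$\psi(w,\zeta t)=g\,\psi(w,t),\qquad \psi(\cdot,t)^*\Omega=s^k\,b(w,s)\,d^3w,\qquad b(w,0)\not\equiv0,\tag{5.1}$$
with $b$ holomorphic.

### 5.1 Twisted families and meridians

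**Lemma 3.** *Every $g$-twisted family has order $k\ge1$. If $k=1$, then $g$ is conjugate to a meridian.*

*Proof.* The family descends to a map $\varphi(w,s)$ to $\mathcal V$. Since $g$ fixes only $x$ in $X$, we have $\varphi(w,0)=0$.

Choose a resolution of $\mathcal V$ in which the exceptional locus and the fibre over $0$ are simple normal crossing divisors. Call the exceptional components $D_j$, with discrepancies $k_j\ge0$. The map $\varphi$ lifts meromorphically to the resolution, and so holomorphically near a general point of $\{s=0\}$.

Near that point, a local equation of $D_j$ pulls back to $s^{n_j}$ times a unit. Differentiating in $w$ does not lower the power of $s$, so
$$k\ge\sum_jn_j(k_j+1).$$
At least one $D_j$ over $0$ has $n_j>0$. Hence $k\ge1$.

If $k=1$, the arc $s\mapsto\varphi(w,s)$ meets exactly one $D_j$, and meets it transversally. That divisor is crepant and lies over $0$. So the loop $|s|=\epsilon$ is a meridian. By (5.1), its lift to $X$ joins a point to its image under $g$. ∎

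### 5.2 Existence of a family of order one

**Smooth fixed points.** Suppose first that $g$ fixes a smooth point of $\hat X$. Here the argument is that of [19]. Choose linearizing coordinates with eigenvalues $e^{2\pi i\alpha_i}$, where $0\le\alpha_i<1$. The family $\psi_i=t^{n\alpha_i}w_i$ has order $\alpha_1+\alpha_2+\alpha_3$.

The orders obtained in this way for $g$ and $g^{-1}$ are positive integers with sum at most three. One of them equals one.

**Singular fixed points.** Now suppose that $g$ fixes no smooth point of $\hat X$. Take an equivariant resolution of $\hat X$ on which the Kollár component of (F4) appears as a smooth rational surface. By the Lefschetz theorem, $g$ fixes a point of that surface. Let $y\in\hat X$ be its image. It is an isolated singular point and an isolated fixed point.

In linearizing coordinates on the resolution we can write down equivariant arcs that are not contained in the exceptional locus. Their images are nonconstant arcs $\gamma$ through $y$ with $\gamma(\zeta t)=g\gamma(t)$. The same holds for $g^{-1}$.

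By (F2) and equivariant finite determinacy, $(\hat X,y)$ is analytically a hypersurface $H=\{F=0\}\subset\mathbb C^4$. Here $g$ acts diagonally, with eigenvalues $e^{2\pi i\alpha_i}$ and $0\le\alpha_i<1$, and $F$ is a polynomial eigenfunction. The form $\Omega$ is a unit times $d^4x/dF$, so this last form is also invariant.

By inverting an invariant polynomial $P$ with $P(0)\neq0$, we may assume that $H$ is irreducible and that the origin is its only singular point and its only fixed point. Substituting $x_i=s^{\alpha_i}z_i$ gives
$$F=s^{\beta}\,\Phi(z,s),\qquad \frac{d^4x}{dF}=s^{\kappa}\,\omega,\qquad \omega=\frac{d^4z}{d\Phi},\qquad \kappa=\sum_i\alpha_i-\beta.\tag{5.2}$$
Here $\beta\ge0$, the forms are taken at fixed $s$, and $\Phi$ is a polynomial not divisible by $s$. Invariance of the form implies $\kappa\in\mathbb Z$.

Let $\mathcal H$ be the hypersurface $\Phi=0$ in the open set $P(s^\alpha z)\ne0$ of $\mathbb C^4\times\mathbb C_s$. Over $s\neq0$ it is locally $H\times\mathbb C^*$, so it has canonical singularities there. The arc $\gamma$ gives a power series solution $z(s)$ along which $\partial\Phi/\partial z$ is not identically zero. We can therefore apply the following lemma, proved in appendix B.

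**Lemma 4.** *Let $\mathcal H=\{\Phi=0\}$ be an integral hypersurface in a Zariski open subset of $\mathbb C^4\times\mathbb C_s$, canonical where $s\ne0$. Suppose it has a formal section $z(s)$ along which $\partial\Phi/\partial z\not\equiv0$. Then a resolution of $\mathcal H$ contains a divisor along which $s$ vanishes to first order and $\omega$ has order at most zero.*

Take coordinates $(w,s)$ at a general point of this divisor, and set $\psi_i=t^{n\alpha_i}z_i(w,t^n)$. The point $\psi(w,0)$ is a fixed point of $H$, so it is the origin. Thus $\psi$ defines a $g$-twisted family on $\hat X$, of order at most $\kappa$. Lemma 3 gives $\kappa\ge1$.

Repeat the construction for $g^{-1}$, with exponents $\beta'$ and $\kappa'\ge1$. Then
$$\kappa+\kappa'=\#\{i:\alpha_i\ne0\}-\beta-\beta'.$$
If all four $\alpha_i$ are nonzero, then $\beta>0$ because $F(0)=0$. So in every case the integer $\kappa+\kappa'$ is at most three. One of the two families therefore has order one.

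By Lemma 3, $g$ or $g^{-1}$ is conjugate to a meridian. This proves the first assertion of Result 2.

### 5.3 The bounds and their sharpness

The identity, the $r$ meridians and their inverses exhaust the conjugacy classes of $G$. Their images exhaust $\mathsf Z$. Hence $|\mathsf Z|\le2r+1$.

Equality holds for $\mathbb C^3/\mathbb Z_{2r+1}$ with weights $(1,1,-2)$, which gives the rank $r$ $E_0$ theory studied in [2]. These theories therefore have the largest possible 1-form symmetry at each rank.

Now suppose that $\mathsf Z$ is not cyclic. By Result 1 it contains $\mathbb Z_2^2$ and has exactly three involutions. Its nonzero elements require at least $3+(|\mathsf Z|-4)/2$ meridians. We show that there is also a meridian whose class in $\mathsf Z$ is zero.

Let $(X',x')$ be the cover with group $\mathsf Z$. Suppose it were smooth or a hypersurface singularity. Then it would embed equivariantly as a hypersurface in $\mathbb C^4$, with $\mathbb Z_2^2$ acting through four characters.

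Either one of these characters is trivial or two coincide. In both cases some nontrivial element fixes a 2-plane. That plane meets $X'$ in positive dimension at $x'$, contrary to freeness.

By (F2), $x'$ is therefore the centre of a crepant divisor. If $e$ is its ramification index over $\mathcal V$, its image has log discrepancy $1/e$ by (F1). Since $\mathcal V$ is canonical, $e=1$. The image is thus crepant, and its meridian lifts to a closed loop in $X'$. Consequently
$$r\ge4+\frac{|\mathsf Z|-4}{2},$$
which is the second bound in (1.3). The $\mathrm{Spin}(8)$ example of section 2 attains it. This completes the proof of Result 2. ∎

In particular, $\mathsf Z$ is cyclic for every geometry of rank at most three. This is consistent with the cyclic quotients found case by case in [9].

## 6 Further consequences and examples

### 6.1 Global structures and the fundamental group

The flux pairing between the two factors of (1.1) is perfect [2]. By Result 1, the mixed 't Hooft anomaly of the defect group is therefore a single pairing of order $N$, or a sum of two pairings of orders $2$ and $2m$.

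The global forms obtained by gauging part of the electric 1-form symmetry are labelled by subgroups. There are at most $d(N)$ or $5\,d(m)$ of them, where $d$ counts divisors. The cubic anomaly [10] may obstruct some of these.

Result 1 also constrains the full group $G=\pi_1(Y_5)$. Each subgroup $K\subset G$ is the fundamental group of the link of $X/K$, so $K^{\rm ab}$ appears in (1.2). A $p$-group with cyclic abelianization is cyclic. A 2-group with abelianization $\mathbb Z_2^2$ is $\mathbb Z_2^2$, dihedral, semidihedral or generalized quaternion [28]. Hence every odd Sylow subgroup of $G$ is cyclic, and its Sylow 2-subgroups are cyclic or of one of these four types.

### 6.2 Examples outside the hypotheses

**The volume form is needed.** Consider the cone $x_1^3+x_2^3+x_3^3+x_4^3=0$, whose link is simply connected. Let $(i,j)\in\mathbb Z_3^2$ act diagonally with weights $(i,\,j,\,i+j,\,i-j)$. Each nontrivial element fixes only a coordinate axis, and the axes meet the cone only at the origin.

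The quotient is therefore an isolated klt singularity whose link has $H_1=\mathbb Z_3^2$. It is not Gorenstein, because $\Omega$ transforms with weight $j$.

**Contractibility to a point is needed.** Consider the Calabi–Yau orbifold $(T^2\times\mathbb C^2)/\mathbb Z_3$ with weights $(1,1,1)$. Its boundary has fundamental group $\mathbb Z^2\rtimes\mathbb Z_3$, whose abelianization is $\mathbb Z_3^2$. This geometry describes a 6d SCFT on a circle. Its defect group is thus possible for a Kaluza–Klein theory, although Result 1 excludes it for a 5d fixed point engineered at a canonical singularity.

## A Euler characteristics on invariant curves

We prove Lemma 2. Since $A$ is not cyclic, every orbit has size divisible by $p$. This settles sheaves with finite support.

For a sheaf with one-dimensional support, filter it by powers of the ideal of the reduced support. Pull each graded piece back to the normalization of the curve and remove torsion. This changes $\chi$ only by contributions of equivariant sheaves with finite support. So it suffices to treat an equivariant vector bundle $\mathcal E$ on a smooth curve.

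Components that are moved by $A$ contribute a multiple of $p$ in total. On an invariant component $\Sigma$,
$$\chi(\mathcal E)=\deg\det\mathcal E+\operatorname{rk}(\mathcal E)\,\chi(\mathcal O_\Sigma).$$
Because $A$ is abelian, an equivariant line bundle has a nonzero rational section that is an eigenvector. Its divisor is a combination of orbits, so the degree is divisible by $p$. It remains to show that $p$ divides $\chi(\mathcal O_\Sigma)$.

- Let $p$ be odd. Then the claim follows from the previous remark, applied to the canonical bundle, whose degree is $-2\chi(\mathcal O_\Sigma)$.

- Let $p=2$, and suppose the action on $\Sigma$ has a nontrivial kernel. The kernel is cyclic, so there is an involution $h$ outside it. Since stabilizers are cyclic, $h$ acts freely. Thus $\chi(\mathcal O_\Sigma)=2\chi(\mathcal O_{\Sigma/\langle h\rangle})$.

- Let $p=2$, and suppose the action is faithful. Let $\nu_2$ and $\nu_4$ count the orbits with stabilizers of order two and four. The Riemann–Hurwitz formula gives
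$$\chi(\mathcal O_\Sigma)=8\chi(\mathcal O_{\Sigma/A})-2\nu_2-3\nu_4 .$$
For $\mathbb Z_2^3$ we have $\nu_4=0$. For $\mathbb Z_2\times\mathbb Z_4$, let $A[2]$ be the subgroup of elements of order at most two. Then $\nu_4$ is the number of branch points of the double cover $\Sigma/A[2]\to\Sigma/A$, so it is even. In both cases $\chi(\mathcal O_\Sigma)$ is even. ∎

## B Counting arcs on a hypersurface

We prove Lemma 4 by a dimension count modelled on [20,21]. For a power series $z(s)$, put
$$e(z)=\min_i\operatorname{ord}_s\frac{\partial\Phi}{\partial z_i}(z(s),s).$$
Let $e_0<\infty$ be its value on the given section.

Choose a resolution of $\mathcal H$ that is an isomorphism over the smooth locus. Let $\mathcal W$ be its open subset where $ds\ne0$. The form $\omega$ is regular on $\mathcal W\cap\{s\neq0\}$, because $\mathcal H$ is canonical there. Suppose the conclusion of the lemma fails. Then $\omega$ is regular on $\mathcal W$ and divisible by $s$.

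**Exact solutions.** A solution $z(s)$ with $e(z)=e<\infty$ lifts to a section of the resolution, by properness. Any section passes through $\mathcal W$.

In local coordinates $(w_1,w_2,w_3,s)$, the $3\times3$ minors of $\partial z/\partial w$ equal $\pm\partial\Phi/\partial z_i$ times the coefficient of $\omega$. They therefore vanish to order at least $e+1$ along the section. By the Smith normal form, there is a basis $b_1,b_2,b_3$ of $\mathbb C[[s]]^3$, and there are integers $j_i\ge0$, with
$$j_1+j_2+j_3=e+1,\qquad \frac{\partial z}{\partial w}\,b_i\equiv0\pmod{s^{j_i}}.$$

Let $l\ge2(e+1)$. By Taylor's formula, adding an element of $\bigoplus_is^{l-j_i}\mathbb C[[s]]\,b_i$ to $w(s)$ does not change $z(s)$ modulo $s^l$. Modulo $s^l$, these variations form a space of dimension $e+1$.

The sections of $\mathcal W$ modulo $s^l$ form a variety of dimension $3l$. On the locus with the given value of $e$, the map to $z$ modulo $s^l$ has all fibres of dimension at least $e+1$. Hence
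$$\dim\{z\bmod s^l:\ \Phi(z(s),s)=0,\ e(z)=e\}\le3l-e-1.\tag{B.1}$$

**Approximate solutions.** Fix $L\ge3e_0+2$, and consider
$$\mathcal N=\{z\bmod s^L:\ \Phi(z(s),s)\equiv0\bmod s^L,\ e(z)\le e_0\},$$
where $(z(0),0)$ lies in the given open set. The set $\mathcal N$ is nonempty. It is open in a variety cut out by $L$ equations in $4L$ variables, so
$$\dim\mathcal N\ge3L.\tag{B.2}$$

By Hensel's lemma, a point of $\mathcal N$ with $e(z)=e$ agrees modulo $s^{L-e}$ with an exact solution that has the same value of $e$. Apply (B.1) with $l=L-e$, and add the $4e$ remaining coefficients. This part of $\mathcal N$ has dimension at most
$$3(L-e)-e-1+4e=3L-1 .$$
Only finitely many values of $e$ occur, so this contradicts (B.2). ∎
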